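\documentclass[abstract,headings=normal]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}^{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hfour}{H\textsuperscript{4}}
\newcommand{\Hsix}{H\textsuperscript{6}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{A criterion for Bianchi permutability of B\"acklund transformations for quad-equations of all types}
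\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two B\"acklund transformations with the tetrahedron property of one quad-equation possess a superposition principle with the same property, and we find all such principles. The equations may be of any of the types Q, \Hfour\ and \Hsix. There is no superposition principle, exactly one, or a family with one or two parameters, and the case is read off from the Lax matrices and the biquadratics. This extends and corrects a theorem of Boll. The proof uses no classification of consistent cubes.
\end{abstract}

\section{Introduction}

A quad-equation is commonly regarded as integrable if it is a face of a 3D consistent cube of such equations \cite{BS,Nijhoff,ABS1}. The four vertical faces of this \emph{B\"acklund cube} transform solutions of the bottom equation into solutions of the top equation. Cubes with six different equations were studied in \cite{ABS2,Atk,classification}. Their equations are of type Q, \Hfour\ or \Hsix, according to the number of degenerate biquadratics. We call a cube \emph{tetrahedral} if it has the tetrahedron property.

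Let $\cY$ and $\cZ$ be tetrahedral B\"acklund cubes with the same bottom equation
\[
A(x,x_1,x_2,x_{12})=0
\]
and with top fields $y,y_1,y_2,y_{12}$ and $z,z_1,z_2,z_{12}$. Bianchi permutability asks for four further fields $X,X_1,X_2,X_{12}$ and a 4D consistent system of 24 quad-equations, a \emph{Bianchi cube}, having $\cY$ and $\cZ$ as facets. Its face $(x,y,z,X)$ is the superposition principle. We call a Bianchi cube tetrahedral if all eight facets are, and we count Bianchi cubes up to M\"obius transformations of the four new fields.

The most general earlier statement known to us is due to Boll \cite[Theorem~1.1]{Boll}. It asserts existence and uniqueness whenever no equation of type \Hsix\ occurs, and its proof rests on the canonical forms of \cite{classification}. Joshi, Nakazono and Shi \cite{JNS} built one Bianchi cube containing \Hsix\ equations. Superposition principles for particular transformations are given in \cite{Atk,ZZK}. The paper \cite{ZZK} also reports consistent cubes which do not appear in \cite{classification}, so an argument independent of that list is desirable.

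We solve the problem for arbitrary tetrahedral $\cY$ and $\cZ$. Write the vertical faces at $x$ as M\"obius transformations
\[
y_i=L_i(x,x_i)\,y,\qquad z_i=M_i(x,x_i)\,z\qquad(i=1,2),
\]
where $L_i$ and $M_i$ are the usual $2\times2$ Lax matrices. For $k=0,1$, let $m_k$ be the dimension of the space of $2\times2$ matrices $g(x)$ such that
\begin{equation}\label{eq:mk}
g,\quad M_1gL_1^{-1},\quad M_2gL_2^{-1}\quad\text{are polynomials in $x$ alone, of degree at most $k$.}
\end{equation}
We call the pair $\cY,\cZ$ \emph{exceptional} if some top vertex, with fields $u$ in $\cY$ and $v$ in $\cZ$, has the following property. For each of the three bottom fields $w$ not antipodal to it, the biquadratics of $(w,u)$ and $(w,v)$ are divisible by a common square $(w-c_w)^2$, $c_w\in\PP$.

\begin{theo}\label{th:main}
Let $\cY$ and $\cZ$ be tetrahedral B\"acklund cubes with the same bottom equation, their equations being of any types. Then one of the following holds.
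\begin{enumerate}
\item[(a)] $(m_0,m_1)=(0,2)$. There is exactly one tetrahedral Bianchi cube if the pair is not exceptional, and none if it is exceptional.
\item[(b)] $(m_0,m_1)=(1,2)$. There is no tetrahedral Bianchi cube.
\item[(c)] $(m_0,m_1)=(1,3)$ or $(2,4)$. The tetrahedral Bianchi cubes are in bijection with an irreducible variety of dimension $m_0$ with at most four points removed.
\end{enumerate}
If $A$ is of type Q, then every Bianchi cube extending $\cY$ and $\cZ$ is tetrahedral.
\end{theo}

The superposition principle is explicit. It reads $z=(Xg+k)\,y$ with two solutions $g,k$ of degree one of \eqref{eq:mk}; in case (a) any basis will do.

Conditions of this kind are needed even without \Hsix\ equations. For example, the cross-ratio equation
\begin{equation}\label{eq:cr}
\alpha_1(x-x_2)(x_1-x_{12})=\alpha_2(x-x_1)(x_2-x_{12}),\qquad \alpha_1\alpha_2(\alpha_1-\alpha_2)\neq0,
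\end{equation}
has the two B\"acklund transformations
\begin{equation}\label{eq:chr}
(x-x_i)(y-y_i)=\alpha_i,\qquad (x-x_i)(z-z_i)=\alpha_i\,xx_i .
\end{equation}
They satisfy the hypotheses of \cite[Theorem~1.1]{Boll}, but we will see that they belong to case (b) and have no Bianchi cube at all. The proof in \cite{Boll} assumes that both cubes can be brought into canonical form simultaneously, and this step needs an additional hypothesis. Corollary~\ref{cor:noH6} gives the corrected statement.

The paper is organized as follows. Sections~\ref{faces} and \ref{cubes} treat single equations and single cubes. Section~\ref{edge} contains the main tool, a correspondence between the possible superposition principles at the two ends of an edge. In Section~\ref{consi} we show that these correspondences fit together. Theorem~\ref{th:main} and two corollaries are proved in Section~\ref{bianchi}, and Section~\ref{examples} shows that all cases occur.

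\section{Quad-equations}\label{faces}

Fields take values in $\PP$, and divisibility always refers to homogenized polynomials. Thus a polynomial whose degree in $x$ is less than its formal degree has the factor $x-\infty$. A \emph{quad-equation} is a relation $Q(x,t,y,\tilde y)=0$ with $Q$ irreducible and of degree one in each field. Equivalently, one field is a rational function of the other three and a non-constant M\"obius function of each of them.

As in \cite{ABS1,ABS2}, the \emph{biquadratic} of the pair $(x,t)$ is $Q^{x,t}=Q_yQ_{\tilde y}-QQ_{y\tilde y}$. It is \emph{degenerate} if it has a factor depending on one variable only. The biquadratics of complementary pairs are degenerate simultaneously, and $Q$ is of type Q, \Hfour\ or \Hsix\ if it has $0$, $4$ or $6$ degenerate biquadratics \cite{classification}.

We identify a field $y$ with the column $(y,1)^{T}$ and write $[p,q]=\det(p,q)$. The adjugate of a $2\times2$ matrix $B$ is denoted by $B^*$, so that $[Bp,q]=[p,B^*q]$, $B+B^*=\tr B$ and $B^*B=\det B$. Every quad-equation has the form
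\[
Q=[\tilde y,L(x,t)\,y].
\]
By irreducibility, the entries of $L$ have no common factor and $h=\det L\ne0$. Put $\Phi_L=L^*L_t-\frac12h_t$. This matrix is traceless, and
\begin{equation}\label{eq:biq}
Q^{x,t}=-h,\qquad Q^{x,y}=[Ly,L_ty]=[y,\Phi_Ly].
\end{equation}
So no biquadratic vanishes, and $\Phi_L$ is non-zero, independent of $t$ and of degree two in $x$. A M\"obius transformation of $t$ multiplies it by a constant which does not depend on $L$. The \emph{discriminant} $-4\det\Phi_L=h_t^2-2hh_{tt}$ is common to the three biquadratics at $x$.

On $Q=0$ we have $Q^{x,t}=Q_yQ_{\tilde y}$, and likewise for the other pairs. This gives
\begin{equation}\label{eq:opp}
Q^{y,\tilde y}(y,Ly)=Q^{x,y}\,Q^{t,y},
\end{equation}
where $Ly$ is substituted as a homogeneous vector. It also shows that a derivation $\delta$ of the function field of $Q=0$ satisfies
\begin{equation}\label{eq:der}
\delta y=-\frac{Q^{x,y}}{Q^{x,t}}\,\delta t\qquad\text{if }\delta x=\delta\tilde y=0 .
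\end{equation}

Now let $[\tilde z,M(x,t)z]=0$ be a second quad-equation with $\det M=\det L=h$. An \emph{intertwiner at $x$} is a matrix $g$ over $\C(x)$ such that $\tilde g=MgL^{-1}$ is independent of $t$.

\begin{lemma}\label{lem:int}
The intertwiners are the solutions of $g\Phi_L=\Phi_Mg$. They form a two-dimensional space over $\C(x)$, which carries a non-degenerate skew-symmetric form $\omega$ such that
\begin{equation}\label{eq:omega}
g^*k=\sigma+\omega(g,k)\,\Phi_L,\qquad gk^*=\sigma-\omega(g,k)\,\Phi_M,\qquad\sigma=\tfrac12\tr(g^*k).
\end{equation}
The map $g\mapsto\tilde g$ is an isomorphism onto the intertwiners of $L^*,M^*$ and changes the sign of $\omega$. For every constant matrix $B$, the matrix $\theta(B)=\Phi_MB+B\Phi_L$ is an intertwiner, and
\begin{gather}
\theta(B)=M^*M_tB-BL_t^*L,\qquad M\theta(B)L^{-1}=M_tBL^*-MBL_t^*,\label{eq:theta}\\
\omega(g,\theta(B))=\tr(g^*B).\label{eq:dual}
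\end{gather}
\end{lemma}

\begin{proof}
We have $\partial_t(MgL^{-1})=h^{-1}M(\Phi_Mg-g\Phi_L)L^{-1}$. The matrices $\Phi_L$ and $\Phi_M$ are non-scalar and have the same characteristic polynomial. Hence there is an invertible intertwiner $g$, and $g,g\Phi_L$ is a basis. The product $g^*k$ commutes with $\Phi_L$, which defines $\omega$. This form is skew because $k^*g=(g^*k)^*$, and non-degenerate because $\omega(g,g\Phi_L)=\det g$. The second formula in \eqref{eq:omega} follows from $gk^*=g(k^*g)g^{-1}$ for invertible $g$, and then by linearity. The statement on $\tilde g$ follows from $\tilde g^*\tilde k=Lg^*kL^{-1}$ and $L\Phi_LL^{-1}=-\Phi_{L^*}$.

Since $\Phi_L^2=\Phi_M^2$ is scalar, $\theta(B)$ is an intertwiner. Formula \eqref{eq:theta} follows from $\Phi_L=\frac12h_t-L_t^*L$. Finally, with $C=g^*B$ we have $g^*\theta(B)=\Phi_LC+C\Phi_L=\tr(\Phi_LC)+(\tr C)\Phi_L$.
\end{proof}

\section{3D consistency and decorated cubes}\label{cubes}

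We regard the fields of a B\"acklund cube $\cY$ as rational functions of the independent initial data $x,x_1,x_2,y$. Any vertex with its three neighbors may serve as initial data. The cube is tetrahedral if each of the quadruples $(x,x_{12},y_1,y_2)$ and $(x_1,x_2,y,y_{12})$ is algebraically dependent. The two relations are then quad-equations \cite{classification}. Indeed, $y_{12}$ does not depend on $x$, and the three faces containing $y_{12}$ show that it is a non-constant M\"obius function of each of $x_1,x_2,y$. The other quadruple is treated in the same way.

Following \cite{lagrangian,Boll}, we put the eight equations on an equal footing and speak of a \emph{decorated cube}. Let $x_0=x$, $x_3=x_{12}$, and let $u_a$ be the field antipodal to $x_a$:
\[
u_0=y_{12},\qquad u_1=y_2,\qquad u_2=y_1,\qquad u_3=y .
\]
Throughout, $\{a,b,c,d\}=\{0,1,2,3\}$. The eight equations are $A$, the top equation, and
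\[
Q_{ab}(x_a,x_b,u_c,u_d)=0 .
\]
In other words, choose one field from each antipodal pair. If the number of $u$'s is even, the four fields satisfy a quad-equation. If it is odd, they may serve as initial data. This description is invariant under permutations of the indices and under an even number of exchanges $x_a\leftrightarrow u_a$. These operations act transitively on the non-antipodal pairs, and each such pair lies in two equations. The next lemma goes back to \cite{ABS1,ABS2,classification}; we give a proof valid for all types.

\begin{lemma}\label{lem:match}
In a decorated cube, the two biquadratics of a non-antipodal pair agree up to a constant factor. If the equations are scaled so that $Q_{ab}^{x_a,x_b}=A^{x_a,x_b}$, then
\begin{equation}\label{eq:sign}
Q_{ad}^{x_a,u_b}=-Q_{ac}^{x_a,u_b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\partial/\partial x_d$ in the coordinates $x_a,x_b,x_d,u_c$. Then $\delta u_d=0$. We compute $\delta u_b$ by \eqref{eq:der}, once from $Q_{ad}$ and once from $A$ and $Q_{ac}$, and obtain
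\[
Q_{ad}^{x_a,u_b}\,\frac{A^{x_a,x_d}}{Q_{ad}^{x_a,x_d}}=-\,Q_{ac}^{x_a,u_b}\,\frac{A^{x_a,x_c}}{Q_{ac}^{x_a,x_c}} .
\]
The fields $x_a,x_c,x_d,u_b$ are independent, so the quotient on the left does not depend on $x_d$. By symmetry it does not depend on $x_a$ either. Both claims follow.
\end{proof}

In one situation the tetrahedron property is automatic. The argument is a variant of the elimination used in \cite{ABS2,classification}.

\begin{lemma}\label{lem:auto}
Suppose that two adjacent faces of a B\"acklund cube have the same non-degenerate biquadratic on their common edge. Then the cube is tetrahedral.
\end{lemma}

\begin{proof}
Let the faces be $[\tilde y,Ly]=0$ and $[\tilde z,Mz]=0$, with $\det L=\det M=h(x,t)$. Let $[z,g(x,X)y]=0$ be the third face at $x$, and let $\tilde X$ be antipodal to $x$. In the coordinates $x,t,\tilde y,\tilde z$, the field $X$ is a non-constant M\"obius function of $\tilde y$ and of $\tilde z$. By the face $(y,\tilde y,X,\tilde X)$ it is also one of $x$. The irreducible relation between these five fields is therefore $[\tilde z,K\tilde y]=0$, with $K$ of degree one in $x$ and in $X$. It follows that
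\[
MgL^*=\varphi(x,t)\,K,\qquad \varphi^2\det K=h^2\det g,
\]
where $\varphi$ has degree two in $x$. The entries of $g$ have no common factor, so every irreducible factor of $\varphi$ divides $h$. Such a factor involves $t$ and cannot divide $\det g$. Hence $\varphi$ divides $h$, and $h/\varphi$ is constant by non-degeneracy. Thus $K$ has degree zero in $t$, which is one tetrahedron relation. The other follows by symmetry.
\end{proof}

\section{Completing two adjacent faces}\label{edge}

In this section $L(x,t)$ and $M(x,t)$ are the matrices of two quad-equations with $\det L=\det M$.

\begin{defi}[Pencil]
A \emph{pencil at $x$} is a two-dimensional complex space $W$ of intertwiners $g$ such that $g$ and $\tilde g$ are polynomials of degree at most one in $x$, and such that $\omega$ takes constant values on $W$, not all zero. Pencils at $t$ are defined by exchanging the roles of $x$ and $t$.
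\end{defi}

Let $\cO$ be the structure sheaf of $\PP\times\PP$, and let $\cM$ be the sheaf of $2\times2$ matrices over $\cO$. We say that a polynomial matrix of bidegree $(i,j)$ lies in a subsheaf $\mathcal F\subset\cM$ if it is a section of $\mathcal F(i,j)$. Define locally
\begin{gather*}
\cH(L,M)=\{g\in\cM: MgL^{-1}\in\cM\},\qquad \cH_0(L,M)=M^*\cM+\cM L,\\
\cN(L)=\cO+\cH_0(L,L)=\cO+L^*\cM ,
\end{gather*}
where $\cO$ stands for the scalar matrices. The first two sheaves consist of the morphisms and the null-homotopic morphisms of matrix factorizations \cite{Eisenbud}. We need only the following rules, which hold because $Mg=\tilde gL$ implies $gL^*=M^*\tilde g$.
\begin{itemize}
\item $\cH_0\subset\cH$. Adjugation exchanges the arguments of $\cH$ and of $\cH_0$, and preserves $\cN(L)$.
\item If $N$ is a third such matrix, then $\cH(L,M)\cH(N,L)\subset\cH(N,M)$. The product lies in $\cH_0(N,M)$ if one of the factors lies in $\cH_0$.
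\end{itemize}

\begin{lemma}\label{lem:pole}
Let $n=\sigma(x)+w(x)\Phi_L(x)$ be regular at $x=\xi$, where $\sigma$ and $w$ are rational. Then $n$ lies in $\cN(L)$ at all points of the line $x=\xi$ if and only if $w$ is regular at $\xi$.
\end{lemma}

\begin{proof}
In every affine chart, $\Phi_L=L^*L_t-\frac12h_t$ lies in $\cN(L)$. This proves one direction.

Conversely, suppose that $w$ has a pole and that $n-L^*P$ is scalar, with $P$ regular near a point of the line. Then $P/w=L_t+\mu L$ for a rational function $\mu$. As $\mu L$ is regular and $L$ vanishes on no curve, $\mu$ is regular near the point. Restriction to the line gives $L_t+\mu L=0$. So $L(\xi,t)=\ell(t)C$ with a constant matrix $C\ne0$ and a linear form $\ell\neq0$. Repeating the argument at the zero of $\ell$, in a chart containing it, we get $\ell'+\mu\ell=0$ with $\mu$ regular. This is impossible at a simple zero.
\end{proof}

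For a pencil $W$ at $x$, let $\cG(W)\subset\cH(L,M)$ be the subsheaf generated by $W$ and $\cH_0(L,M)$. By \eqref{eq:omega} and the rules above, $\cG=\cG(W)$ satisfies
\begin{equation}\label{eq:iso}
\cG^*\cG\subset\cN(L),\qquad \cG\,\cG^*\subset\cN(M).
\end{equation}

\begin{lemma}\label{lem:edge}
For every pencil $W$ at $x$ there is exactly one pencil $\widetilde W$ at $t$ with $W^*\widetilde W\subset\cN(L)$. It lies in $\cG(W)$.
\end{lemma}

\begin{proof}
Let $\cG=\cG(W)$, and let $\pi$ and $\rho$ be the projections to the $x$-line and the $t$-line. A local section $k$ of $\pi_*\cG$ is an intertwiner at $x$, because $k$ and $MkL^{-1}$ are regular along the fibers and hence constant on them. By \eqref{eq:iso} and Lemma~\ref{lem:pole}, $\omega(g,k)$ is regular for all $g\in W$. Therefore $k$ has regular coefficients in a basis of $W$, and
\[
\pi_*\cG=W\otimes\cO_{\PP}(-1).
\]
The sheaf $\cG$ is a quotient of $\cO(-1,0)^2\oplus\cO(-1,-1)^8$. The functor $R^1\pi_*$ vanishes on this sum and is right exact, so $R^1\pi_*\cG=0$. The Leray spectral sequence now gives $H^0(\cG)=H^1(\cG)=0$. The same sequence for $\rho$ gives $H^0(\rho_*\cG)=H^1(\rho_*\cG)=0$.

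The sheaf $\rho_*\cG$ is locally free and consists of intertwiners at $t$. By \eqref{eq:theta} it contains the matrices $\theta(B)$ formed at $t$, and by \eqref{eq:dual} these span all intertwiners over $\C(t)$. So it has rank two, and $\rho_*\cG\cong\cO_{\PP}(-1)^2$. Hence
\[
\widetilde W=H^0(\cG(0,1))
\]
is two-dimensional and spans the intertwiners at $t$. By \eqref{eq:iso} and Lemma~\ref{lem:pole}, applied at $t$, the values of $\omega$ on $\widetilde W$ are rational functions without poles. So they are constant, and $\widetilde W$ is a pencil.

Let $W'$ be any pencil at $t$ with $W^*W'\subset\cN(L)$. Then $\cG^*W'\subset\cN(L)$. By Lemma~\ref{lem:pole}, $\omega(f,f')$ is constant for $f\in\widetilde W$ and $f'\in W'$. Therefore $W'=\widetilde W$.
\end{proof}

We say that $W$ and $\widetilde W$ \emph{correspond}. The condition is symmetric, so it defines a bijection between the pencils at $x$ and those at $t$. The next two lemmas relate it to consistency.

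\begin{lemma}\label{lem:rel}
Let $g,k$ and $f,l$ be bases of corresponding pencils at $x$ and $t$. For independent $x,t,y,z$, define $\tilde y,\tilde z,X,\tilde X$ by
\[
[\tilde y,Ly]=[\tilde z,Mz]=[z,(Xg+k)y]=[z,(\tilde Xf+l)y]=0 .
\]
Then $X$ and $\tilde X$ are non-constant M\"obius functions of $y$ and of $z$. The fields $y,\tilde y,X,\tilde X$ satisfy a non-zero multi-affine relation, which can be solved for $X$ and for $\tilde X$. The same holds for $z,\tilde z,X,\tilde X$.
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, $[gy,ky]\ne0$ and $[g^*z,k^*z]\ne0$. This gives the first claim for $X$, and $\tilde X$ is treated alike.

The map $P\mapsto L^*P$ yields an exact sequence
\[
0\to\cO(-1,-1)\xrightarrow{\;L\;}\cM\to(\cN(L)/\cO)(1,1)\to0 .
\]
The first term has no cohomology. So there is a unique matrix $P(X,\tilde X)$, independent of $x,t$ and affine in each argument, such that $(Xg+k)^*(\tilde Xf+l)-L^*P$ is scalar. It is not identically zero, since otherwise $g$ and $k$ would both be proportional to an invertible element of $\widetilde W$. The vectors $(Xg+k)y$ and $(\tilde Xf+l)y$ are multiples of $z$. Hence $[Ly,Py]=0$, that is,
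\[
[\tilde y,P(X,\tilde X)\,y]=0 .
\]
This relation involves both $X$ and $\tilde X$, because the triples $(y,\tilde y,X)$ and $(y,\tilde y,\tilde X)$ are independent. The second inclusion in \eqref{eq:iso} gives the relation for $z,\tilde z$ in the same way.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $[\tilde y,Ly]=0$ and $[\tilde z,Mz]=0$ belong to a decorated cube with antipodal pairs $(x,\tilde X)$, $(t,X)$, $(y,\tilde z)$, $(\tilde y,z)$. Write its equations for $(x,y,z,X)$ and $(t,y,z,\tilde X)$ as in Lemma~\ref{lem:rel}. Then $g,k$ and $f,l$ span corresponding pencils.
\end{lemma}

\begin{proof}
We use the fact that two matrices differ by a constant factor if they define the same M\"obius map and their determinants differ by a constant factor.

The matrix $M(Xg+k)L^{-1}$ defines the same map $\tilde y\mapsto\tilde z$ as the equation for $(x,\tilde y,\tilde z,X)$. The determinants are the two biquadratics of $(x,X)$. By Lemma~\ref{lem:match}, $\tilde g$ and $\tilde k$ are therefore polynomials of degree at most one in $x$ alone. Next, $[gy,ky]=\omega(g,k)[y,\Phi_Ly]$ compares the two biquadratics of $(x,y)$, so $\omega(g,k)$ is a non-zero constant. Thus $g,k$ span a pencil, and so do $f,l$.

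Write the equation for $(y,\tilde y,X,\tilde X)$ as $[\tilde y,P(X,\tilde X)y]=0$. The expressions
\[
[(Xg+k)y,(\tilde Xf+l)y]\qquad\text{and}\qquad[Ly,P(X,\tilde X)y]
\]
define the same M\"obius map $X\mapsto\tilde X$ over $\C(x,t,y)$. By Lemma~\ref{lem:match} and \eqref{eq:opp}, both determinants are non-zero constant multiples of $Q^{x,y}Q^{t,y}$, where $Q=[\tilde y,Ly]$. After scaling $P$ the two expressions coincide. This says that $(Xg+k)^*(\tilde Xf+l)-L^*P$ is scalar.
\end{proof}

\section{Pencils on the 4D cube}\label{consi}

We return to the cubes $\cY$ and $\cZ$, with top fields $u_a$ and $v_a$, and scale their equations as in Lemma~\ref{lem:match}. All fields lie in $F=\C(x,x_1,x_2,y,z)$. Let $L_{dc}(x_a,x_b)$ and $M_{dc}(x_a,x_b)$ be the matrices of the maps $u_c\mapsto u_d$ and $v_c\mapsto v_d$. They have equal determinants, and we may take $L_{cd}=L_{dc}^*$ and $M_{cd}=M_{dc}^*$.

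Fix $a$. By \eqref{eq:sign}, the pairs $L_{cb},M_{cb}$ and $L_{db},M_{db}$ have the same intertwiners $g_b$ at $x_a$. Lemma~\ref{lem:int} identifies the three spaces obtained for $b\ne a$ by
\[
g_c=\pm M_{cb}\,g_b\,L_{cb}^{-1}.
\]
These identifications are compatible up to sign. Indeed, $L_{bd}L_{dc}L_{cb}$ and $M_{bd}M_{dc}M_{cb}$ fix $u_b$ and $v_b$, so they are scalar on $A=0$, and their determinants are equal. Signs will play no role. We speak of one intertwiner $g$ at $x_a$ with the three \emph{components} $g_b,g_c,g_d$. Up to sign, $\omega$ may be computed from any of them.

Let $\cE_a$ be the sheaf on the $x_a$-line of intertwiners whose three components are regular. It is a vector bundle of rank two, and $m_k=\dim H^0(\cE_0(k))$. An \emph{admissible pencil} at $x_a$ is a two-dimensional subspace of $H^0(\cE_a(1))$ on which $\omega$ is constant and non-zero. We denote the set of admissible pencils by $\cP_a$.

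\begin{lemma}\label{lem:count}
The pair $(\dim H^0(\cE_a),\dim H^0(\cE_a(1)))$ is $(0,2)$, $(1,2)$, $(1,3)$ or $(2,4)$. Accordingly, $\cP_a$ is a point, the empty set, an affine line or an irreducible affine surface.
\end{lemma}

\begin{proof}
The bundle $\cE_a$ embeds in a trivial one, so it is isomorphic to $\cO(-e)\oplus\cO(-e')$ with $0\le e\le e'$. Let $g,k$ be generators of degrees $e,e'$, and put $\Delta=1/\omega(g,k)$.

Let $\theta_b(B)$ be the intertwiner whose $b$-component is $\theta(B)$. By \eqref{eq:theta}, applied to $L_{cb}$ and to $L_{db}$, it is a section of $\cE_a(2)$. The intertwiner $\Delta g$ pairs with $g$ and $k$ to $0$ and $1$, so it pairs regularly with every $\theta_b(B)$. By \eqref{eq:dual} all its components are regular. Hence $\Delta$ has no poles. It is a binary form of degree $2-e-e'$, and $(e,e')$ is $(1,1)$, $(0,2)$, $(0,1)$ or $(0,0)$. This gives the four pairs of dimensions.

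Two sections $\alpha g+\beta k$ and $\alpha'g+\beta'k$ of $\cE_a(1)$ span an admissible pencil if and only if $\alpha\beta'-\beta\alpha'$ is a non-zero constant multiple of $\Delta$. For $(1,1)$ the only pencil is $H^0(\cE_a(1))$. For $(0,2)$ we have $\beta=\beta'=0$, so there is none. For $(0,1)$ the pencils are spanned by $\Delta g$ and $k+\ell g$, with $\ell$ a linear form modulo $\Delta$. For $(0,0)$ choose the coordinate so that $\Delta(\infty)\ne0$. Each pencil then has a unique basis with coefficient matrix $x_a-C$, where $C$ is constant and its characteristic polynomial is proportional to $\Delta$. These matrices form an irreducible quadric surface.
\end{proof}

The $c$-components of an admissible pencil at $x_a$ form a pencil for $L_{dc},M_{dc}$, so there is a corresponding pencil at $x_b$. Two of its components are regular by construction. The essential point is that the third one is regular too.

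\begin{lemma}\label{lem:transport}
The correspondence of Lemma~\ref{lem:edge} restricts to a bijection $\tau_{ba}:\cP_a\to\cP_b$.
\end{lemma}

\begin{proof}
Put $x=x_a$, $t=x_b$, $L=L_{dc}$ and $M=M_{dc}$. Write $A=[x_c,N(x,t)x_d]$, so that $\det N=\det L$. For constant vectors $\eta,\zeta$, define matrices $p(x)$ and $p'(x)$ by
\[
p\,\xi=L_{cb}(x,\xi)\,\eta,\qquad p'\xi=M_{cb}(x,\xi)\,\zeta,
\]
where $\xi$ is a homogeneous vector for $x_d$. Define $q(t)$ and $q'(t)$ in the same way from $L_{ca}$ and $M_{ca}$. We apply Lemma~\ref{lem:cube} to the equations $A$ and $Q_{ab}$ of $\cY$. It shows that the matrices $p$ and the matrices $q$ form corresponding pencils for $N,L$. So every $q$ lies in the sheaf $\cG_{\cY}$ generated by the $p$'s and $\cH_0(N,L)$. Likewise every $q'$ lies in the sheaf $\cG_{\cZ}$ generated by the $p'$'s and $\cH_0(N,M)$.

For an intertwiner $g$ at $x$ we have
\[
[\xi,p'^*g_c\,p\,\xi]=[M_{cb}\zeta,\,g_cL_{cb}\eta]=\pm\det M_{cb}(x,\xi)\,[\zeta,g_b\eta]=\pm[\xi,\Phi_N\xi]\,[\zeta,g_b\eta],
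\]
the last step by \eqref{eq:biq} and our scaling. Thus $p'^*g_cp$ equals $\pm[\zeta,g_b\eta]\Phi_N$ plus a scalar. If $g_c$ has degree at most one, Lemma~\ref{lem:pole} gives
\begin{equation}\label{eq:third}
g_b\text{ is a polynomial of degree at most one}\iff p'^*g_c\,p\in\cN(N)\text{ for all }p,p' .
\end{equation}
The same criterion holds at $t$, with $q,q'$ and the $a$-component.

Let $W$ consist of the $c$-components of an admissible pencil at $x$. Then
\[
\cG_{\cZ}^*\;\cG(W)\;\cG_{\cY}\subset\cN(N).
\]
Indeed, a product of three generators is either covered by \eqref{eq:third} or has a factor in $\cH_0$. In particular, $q'^*fq\in\cN(N)$ for all $f\in\widetilde W$. By the criterion at $t$, the pencil $\widetilde W$ is admissible. Exchanging $a$ and $b$ gives the inverse map.
\end{proof}

An admissible pencil at $x_a$ with basis $g,k$ defines an element $X_a\in F$ by
\begin{equation}\label{eq:super}
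[v_b,(X_ag_b+k_b)\,u_b]=0\qquad(b\ne a).
\end{equation}
The three relations are equivalent, and a change of basis acts on $X_a$ by a constant M\"obius transformation. If the pencils at $x_a$ and $x_b$ correspond, Lemma~\ref{lem:rel} gives
\begin{equation}\label{eq:fields}
X_b\in\C(X_a,u_c,u_d),\qquad X_b\in\C(X_a,v_c,v_d).
\end{equation}

\begin{lemma}\label{lem:coh}
For distinct $a,b\in\{1,2,3\}$ we have $\tau_{ba}\tau_{a0}=\tau_{b0}$.
\end{lemma}

\begin{proof}
Let $W_0\in\cP_0$, $W_a=\tau_{a0}W_0$, $W_b=\tau_{b0}W_0$ and $W_b'=\tau_{ba}W_a$, with fields $X_0,X_a,X_b,X_b'$. The pencils $W_b$ and $W_b'$ span the same space over $\C(x_b)$. So $X_b'$ is a M\"obius function of $X_b$ with coefficients in $\C(x_b)$.

We have $F=\C(x_0,u_1,u_2,u_3,X_0)$. The derivation $\partial/\partial x_0$ in these coordinates annihilates all $u$'s. By \eqref{eq:fields} it annihilates $X_a$, $X_b$ and $X_b'$, but it does not annihilate $x_b$. Hence the M\"obius function is independent of $x_b$, and $W_b'=\lambda(x_b)W_b$ for a scalar $\lambda$. Since $\omega$ is constant on both pencils, $\lambda$ is constant.
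\end{proof}

Every element of $\cP_0$ therefore extends uniquely to a \emph{coherent family} of four admissible pencils, any two of which correspond.

\section{Bianchi permutability of \texorpdfstring{B\"acklund}{Baecklund} transformations}\label{bianchi}

By Lemma~\ref{lem:rel}, relation \eqref{eq:super} is a quad-equation unless $X_a\in\C(u_b,v_b)$. We call a coherent family \emph{singular at $b$} if this happens for some $a\ne b$, and \emph{regular} if it is singular nowhere.

\begin{lemma}\label{lem:bij}
Regular coherent families are in bijection with tetrahedral Bianchi cubes. A Bianchi cube is tetrahedral as soon as its four facets over the edges of the bottom face are.
\end{lemma}

\begin{proof}
Take a regular family. The twelve relations \eqref{eq:super} are quad-equations. In the coordinates $x_a,x_b,u_c,v_c$, the field $X_a$ depends on $x_a$, while $X_b$ depends on $v_c$ but not on $x_a$. So $X_a,X_b,u_c$ are independent, and so are $X_a,X_b,u_d$. Thus any three of $X_a,X_b,u_c,u_d$ are independent, and the relation of Lemma~\ref{lem:rel} between them is a quad-equation. The same holds for $X_a,X_b,v_c,v_d$.

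It remains to relate the four $X_a$. The derivation in the proof of Lemma~\ref{lem:coh} annihilates all $X$'s and $u$'s but not $x_0$. There is a similar one with the $v$'s in place of the $u$'s. The two are not proportional, because $x_0\in\C(u_1,v_1,X_0)$. So the $X_a$ are algebraically dependent. The quad-equations already found show that
\[
\C(X_0,X_1,X_2,u_3)=\C(X_0,u_1,u_2,u_3).
\]
This field has transcendence degree four and contains $X_3$. Hence $X_3\in\C(X_0,X_1,X_2)$. For fixed $X_0,X_2,u_3$, the field $u_1$ is fixed, and $X_1\mapsto u_2\mapsto X_3$ is a composition of non-constant M\"obius maps. By symmetry $X_3$ is such a function of $X_0$ and of $X_2$ as well. So the $X_a$ satisfy a quad-equation.

We now have sixteen rational functions of five free initial data which satisfy quad-equations on all 24 faces and on all 16 tetrahedra of the facets. This is a tetrahedral Bianchi cube.

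Conversely, take a Bianchi cube whose facets over the four bottom edges are tetrahedral. Lemma~\ref{lem:cube}, applied to the two such facets containing $x_a$, shows that their common face defines an admissible pencil at $x_a$. It also shows that these pencils correspond along the bottom edges. By Lemma~\ref{lem:coh} they form a coherent family. The family is regular, since the relations \eqref{eq:super} are the faces and tetrahedra of these facets. The family determines the fields $X_a$ up to M\"obius transformations, and the fields determine all equations. So the given cube is the one constructed above.
\end{proof}

\begin{lemma}\label{lem:sing}
For each $b$, at most one coherent family is singular at $b$. It exists if and only if the vertex with fields $u_b,v_b$ makes the pair $\cY,\cZ$ exceptional.
\end{lemma}

\begin{proof}
Let $X_a\in\C(u_b,v_b)$ and use the coordinates $x_a,x_c,u_b,v_b$. We have $X_c\in\C(X_a,u_b,u_d)$, and among these four fields only $u_d$ depends on $x_a$. Hence $X_c\in\C(X_a,u_b)\subset\C(u_b,v_b)$. So the condition $X_a\in\C(u_b,v_b)$ holds for all $a\ne b$ at once. It means that $g_b$ and $k_b$ are constant matrices multiplied by a common factor $x_a-c_a$. By \eqref{eq:omega} and \eqref{eq:biq}, $(x_a-c_a)^2$ divides the biquadratics of $(x_a,u_b)$ and $(x_a,v_b)$. So the pair is exceptional. Moreover, $c_a$ is determined by these biquadratics, and the $b$-components of the pencil are all constant intertwiners multiplied by $x_a-c_a$. This proves uniqueness.

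Conversely, let the pair be exceptional at this vertex, and move the three points $c_a$ to $\infty$. Fix $a\neq b$ and consider $Q=Q_{ad}$, with $(x,t,y,\tilde y)=(x_a,x_d,u_b,u_c)$. The biquadratics $Q^{x,y}$ and $Q^{t,y}$ depend on $y$ only. The polynomial $Q^{x,y}Q_x-Q^{t,y}Q_t$ vanishes on $Q=0$, so it is a multiple of $Q$. Its total degree in $x,t$ is smaller than that of $Q$. Hence
\begin{equation}\label{eq:flow}
Q^{x,y}Q_x=Q^{t,y}Q_t .
\end{equation}
Comparing the coefficients of $t$ gives $Q_{xt}=0$. Thus $\partial_tL_{bc}$ is constant, and so is $\partial_tM_{bc}$.

Let $W$ be the space of intertwiners at $x_a$ with constant $b$-component. Both matrices $\Phi$ of this component are constant. So $W$ is two-dimensional, and $\omega$ is a non-zero constant on it. By \eqref{eq:theta}, the $b$-component of $\theta_c(B)$ has degree at most one in $x$. For $g\in W$ it follows that $\tr(g_c^*B)=\pm\omega(g,\theta_c(B))$ is a polynomial of degree at most one. The same holds with $d$ in place of $c$. So $W$ is admissible, and its family is singular at $b$.
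\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Coherent families are in bijection with $\cP_0$, which is described by Lemma~\ref{lem:count}. By Lemma~\ref{lem:sing}, at most four of them are singular, and a singular one exists precisely for exceptional pairs. Lemma~\ref{lem:bij} now gives (a), (b) and (c). If $A$ is of type Q, the facets over the bottom edges are tetrahedral by Lemmas~\ref{lem:match} and \ref{lem:auto}. The last claim then follows from Lemma~\ref{lem:bij}.
\end{proof}

Under the hypotheses of \cite{Boll}, only one obstruction remains.

\begin{cor}\label{cor:noH6}
Suppose that no vertical face of $\cY$ or $\cZ$ is of type \Hsix. Then a tetrahedral Bianchi cube exists if and only if $(m_0,m_1)\ne(1,2)$, and there is exactly one if and only if $m_0=0$.
\end{cor}

\begin{proof}
We show that an exceptional pair belongs to case (c). In the second part of the proof of Lemma~\ref{lem:sing}, let $x_a$ lie directly below $u_b$. Then $Q_{ac}$ and $Q_{ad}$ are vertical faces. Write either of them as $Q=\alpha x+\beta t+\gamma$ with $\alpha,\beta,\gamma$ bilinear in $y,\tilde y$. Since $Q^{x,y}$ and $Q^{t,y}$ are degenerate and $Q$ is not of type \Hsix, the biquadratic $h(x,t)$ is non-degenerate.

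By \eqref{eq:flow}, $\alpha/\beta$ depends on $y$ only. If it were not constant, $\alpha$ and $\beta$ would share a linear factor in $\tilde y$. Then $h$ would have total degree at most one and be degenerate. So $L$ and $h$ depend only on one combination $\kappa x+t$, with $\kappa\neq0$ constant. The same holds for $M$, with the same $\kappa$ because $\det M=h$. For a constant intertwiner $g$, the matrix $MgL^{-1}$ is then a function of $\kappa x+t$ independent of $t$, so it is constant. Thus $\dim H^0(\cE_a)=2$, and $\cP_0$ is infinite by Lemmas~\ref{lem:count} and \ref{lem:transport}.
\end{proof}

For many equations no computation is needed. We call $\cY$ and $\cZ$ \emph{equivalent} if they differ only by M\"obius transformations of the top fields.

\begin{cor}\label{cor:disc}
Suppose that some discriminant of $A$ is not a square, and that at most two of the four discriminants are constant multiples of fourth powers. Then any two inequivalent tetrahedral B\"acklund cubes over $A$ extend to exactly one tetrahedral Bianchi cube.
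\end{cor}

\begin{proof}
For an exceptional pair, three discriminants of $A$ are constant multiples of $(x_a-c_a)^4$. So the pair is not exceptional. Let the discriminant at $x_a$ be a non-square. By Lemmas~\ref{lem:count} and \ref{lem:transport}, it suffices to exclude a section $g\neq0$ of $\cE_a$. Its components are constant and have equal determinants.

If they have rank one, $L_{dc}$ maps $\ker g_c$ into $\ker g_d$. Then $\det L_{dc}$ is a product of two bilinear forms, and its discriminant is a square. If they are invertible, they identify the equations of $\cY$ containing $x_a$ with those of $\cZ$. By Lemmas~\ref{lem:edge} and \ref{lem:cube}, these equations determine the field antipodal to $x_a$ up to a M\"obius transformation. So $\cY$ and $\cZ$ are equivalent.
\end{proof}

In the notation of \cite{classification}, the corollary applies to $Q_4$, $Q_3$ with $\delta\ne0$, $Q_2$, $H_3^\epsilon$ with $\delta\epsilon\ne0$ and $H_2^\epsilon$ with $\epsilon\ne0$, whatever the types of the other faces. It also applies to the \Hsix\ equation $x_{12}(xx_1+x_1x_2+1)=x-x_1$, whose discriminants at $x,x_1,x_2$ are $x^2$, $x_1^2$ and $x_2^2-4$.

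\section{Examples}\label{examples}

\paragraph{The cross-ratio equation.}
The first transformation in \eqref{eq:chr} is the discrete Christoffel transformation \cite{BP}. Imposed on all four edges, it is compatible by \eqref{eq:cr}, and $y$ again satisfies \eqref{eq:cr}. The tetrahedron equations are
\[
(x-x_{12})(y_2-y_1)=\alpha_1-\alpha_2=(x_2-x_1)(y-y_{12}).
\]
The second cube arises from the first by inverting all bottom fields, which preserves \eqref{eq:cr}, and changing the sign of the top fields. All equations are of type Q or \Hfour. We have
\[
L_i=\begin{pmatrix}x-x_i&-\alpha_i\\0&x-x_i\end{pmatrix},\qquad
M_i=\begin{pmatrix}x-x_i&-\alpha_ixx_i\\0&x-x_i\end{pmatrix}.
\]
With $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we find $\Phi_{L_i}=-\alpha_iE$ and $\Phi_{M_i}=-\alpha_ix^2E$. So the entries of an intertwiner satisfy $g_{21}=0$ and $g_{11}=x^2g_{22}$. In degree at most one, only multiples of $E$ remain, and $M_iEL_i^{-1}=E$. Hence $(m_0,m_1)=(1,2)$. As \eqref{eq:cr} is of type Q, there is no Bianchi cube of any kind, although the two cubes are inequivalent.

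For two copies of the first cube, the identity and $E$ solve \eqref{eq:mk}, so $(m_0,m_1)=(2,4)$. The difference $y-z$ is the same at all four vertices. The formula $(X-x)(y-z-\kappa)=\lambda$, imposed at each vertex, gives a Bianchi cube for all $\kappa$ and all $\lambda\ne0$. So uniqueness can also fail under the hypotheses of \cite{Boll}.

\paragraph{The linear equation.}
The \Hsix\ equation $x_{12}=x+x_1-x_2$ has the tetrahedral cubes
\[
z_i=x_i-z+\beta_ix,\qquad z_{12}=z+\beta_2x_1-\beta_1x_2,\qquad \beta_1\beta_2(1+\beta_2-\beta_1)\ne0 .
\]
For two of them with parameters $\beta\ne\beta'$, the intertwiners are $g=\sigma+\tau E$, and their other components are $\sigma+(\sigma(\beta_i'-\beta_i)x-\tau)E$. So $(m_0,m_1)=(1,3)$, and $X=y-z+\kappa x$. This is the known one-parameter permutability of discrete Moutard transformations \cite{NS}.

The same equation has the tetrahedral cube
\[
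(y-x)(y_i-x_i)=\lambda\ne0,\qquad y_{12}-x_{12}=y-x .
\]
Pair it with one of the linear cubes. Its vertical edges carry non-degenerate biquadratics, such as $(y-x)^2$, so the pair is not exceptional. Here $\Phi_M$ is constant, while the coefficient of $x$ in $\Phi_L$ is invertible. Hence $m_0=0$. The unique superposition principle is $(X-z)(y-x)=\lambda$, or equivalently $X=y_i-z_i+\beta_ix$.

\paragraph{An exceptional pair.}
For the \Hsix\ equation $x_{12}(x-x_1)=x-x_2$ and $q=(q_1,q_2)\ne0$, put
\[
y_i=(x-x_i)y+q_ix,\qquad y_{12}=(x_1-x_2)y+q_2x_1-q_1x_2 .
\]
This is a tetrahedral cube. Substitution gives its four remaining equations:
\begin{align*}
y_{12}&=(x_{12}-1)y_1+(q_2-q_1x_{12})x_1,& y_2-q_2x&=x_{12}(y_1-q_1x),\\
x_{12}y_{12}&=(x_{12}-1)y_2+(q_2-q_1x_{12})x_2,& yy_{12}&=(y+q_1)y_2-(y+q_2)y_1 .
\end{align*}
Up to sign, the biquadratics of $(x,y)$ and $(x_i,y)$ are $y$ and $y+q_i$. So any two of these cubes, with parameters $q$ and $q'$, form an exceptional pair. The intertwiners are the diagonal matrices $g=\operatorname{diag}(\sigma,\tau)$, and
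\[
M_igL_i^{-1}=g+(q_i'\tau-q_i\sigma)\,xE .
\]
If $q$ and $q'$ are linearly independent, then $m_0=0$. The only admissible pencil gives $X=y/z$, in which $x$ does not occur, and there is no tetrahedral Bianchi cube.

\section{Conclusion}

Theorem~\ref{th:main} settles the permutability of two B\"acklund transformations within the class of tetrahedral systems, for equations of all three types. Each Bianchi cube it provides can be spread over $\mathbb{Z}^2\times\{0,1\}^2$ by the reflections described in \cite{Boll}, which gives a superposition principle for solutions on the whole lattice. We have not treated B\"acklund cubes without the tetrahedron property, non-tetrahedral Bianchi cubes over equations of type \Hfour\ or \Hsix, or the joint permutability of three or more transformations.

\begin{thebibliography}{99}

\bibitem{ABS1} V.~E. Adler, A.~I. Bobenko, Yu.~B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Comm. Math. Phys. \textbf{233} (2003), 513--543.

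\bibitem{ABS2} V.~E. Adler, A.~I. Bobenko, Yu.~B. Suris, \emph{Discrete nonlinear hyperbolic equations. Classification of integrable cases}, Funct. Anal. Appl. \textbf{43} (2009), 3--17.

\bibitem{Atk} J.~Atkinson, \emph{B\"acklund transformations for integrable lattice equations}, J. Phys. A \textbf{41} (2008), 135202.

\bibitem{BP} A.~I. Bobenko, U.~Pinkall, \emph{Discrete isothermic surfaces}, J. Reine Angew. Math. \textbf{475} (1996), 187--208.

\bibitem{BS} A.~I. Bobenko, Yu.~B. Suris, \emph{Integrable systems on quad-graphs}, Int. Math. Res. Not. (2002), no.~11, 573--611.

\bibitem{classification} R.~Boll, \emph{Classification of 3D consistent quad-equations}, J. Nonlinear Math. Phys. \textbf{18} (2011), 337--365; corrigendum \textbf{19} (2012), 1292001.

\bibitem{Boll} R.~Boll, \emph{On Bianchi permutability of B\"acklund transformations for asymmetric quad-equations}, J. Nonlinear Math. Phys. \textbf{20} (2013), 577--605. Our references are to arXiv:1211.4374.

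\bibitem{lagrangian} R.~Boll, Yu.~B. Suris, \emph{On the Lagrangian structure of 3D consistent systems of asymmetric quad-equations}, arXiv:1108.0016.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{JNS} N.~Joshi, N.~Nakazono, Y.~Shi, \emph{Geometric reductions of ABS equations on an $n$-cube to discrete Painlev\'e systems}, arXiv:1402.6084.

\bibitem{Nijhoff} F.~W. Nijhoff, \emph{Lax pair for the Adler (lattice Krichever--Novikov) system}, Phys. Lett. A \textbf{297} (2002), 49--58.

\bibitem{NS} J.~J.~C. Nimmo, W.~K. Schief, \emph{Superposition principles associated with the Moutard transformation: an integrable discretization of a $(2+1)$-dimensional sine-Gordon system}, Proc. R. Soc. Lond. A \textbf{453} (1997), 255--279.

\bibitem{ZZK} D.-d. Zhang, D.-j. Zhang, P.~H. van der Kamp, \emph{From auto-B\"acklund transformations to auto-B\"acklund transformations, and torqued ABS equations}, arXiv:2102.11668.

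\end{thebibliography}

\end{document}
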